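# Distributed Scheduling with Bounded Queues: Random Access and the Throughput Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines how much throughput a distributed scheduling algorithm can guarantee when its queues may not grow with the size of the network. The network is given by a conflict graph of maximum degree $\Delta$. Earlier guarantees of this kind cover a fraction of order $1/\Delta$ of the capacity region. We prove that the best possible fraction is $(2+o(1))\log\Delta/\Delta$ as $\Delta\to\infty$.

We study two algorithms, neither of which knows the arrival rates or the number of nodes. The first is a CSMA algorithm that uses only carrier sensing. It attains half of the threshold on every graph, although its Markov chain may need exponential time to mix. The second exchanges messages between neighbors and attains the threshold. We then show that no local algorithm does better, even with a common clock, shared randomness and unlimited computation.

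## 1 Introduction

A scheduler for a network of conflicting nodes should use local information, support high arrival rates and keep the queues short. The first two goals are known to be compatible. This paper asks how much throughput must be given up to meet the third in large networks.

The maximum weight algorithm of Tassiulas and Ephremides [27] supports all strictly feasible arrival rates, but it solves an NP-hard problem at each step. Jiang and Walrand [13] proposed to replace it by carrier sense multiple access (CSMA) with adaptive backoff rates. Jiang, Shah, Shin and Walrand [12] proved that versions of this scheme are rate stable and positive Harris recurrent. Queue-based schemes with the same throughput appear in [21, 23]. These proofs wait for a Markov chain on the independent sets to mix, and the resulting bounds deteriorate quickly with the number $n$ of nodes. For example, the constant update period in [12] is exponential in $n^2$.

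Some loss is unavoidable. Bouman, Borst and van Leeuwaarden [3] proved delay lower bounds for CSMA in dense networks. Shah, Tse and Tsitsiklis [24] showed that, unless NP $\subseteq$ BPP, no polynomial-time scheduler has both full throughput and polynomial queues on all graphs.

Work on low delay has therefore restricted either the graph or the load. Shah and Shin [22] and Lotfinezhad and Marbach [17] treat graphs with geometric structure. For arbitrary graphs of maximum degree $\Delta$, maximal scheduling supports a fraction $1/\Delta$ of the capacity region [4, 28], with delay independent of $n$ [19]. Jiang, Leconte, Ni, Srikant and Walrand [11] obtained low delay for CSMA at the same fraction by proving fast mixing. Their method cannot go beyond order $1/\Delta$, because the chain can mix exponentially slowly once the backoff rates exceed that order [7]. To our knowledge, no local algorithm was known to support a fraction of larger order with queues bounded independently of $n$.

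The present paper shows that the threshold is $(2+o(1))\log\Delta/\Delta$, and that CSMA comes within a factor of two of it.

The key idea for CSMA is to use equilibrium only inside neighborhoods. An entropy argument, due to Holley [10], shows that most neighborhoods are near conditional equilibrium after a time independent of $n$. Liu et al. [16] used this principle to show that Glauber dynamics finds large independent sets in triangle-free graphs. We combine it with a local occupancy inequality in the spirit of [1, 5, 6] and a quadratic Lyapunov function of the type used in [28]. The new ingredient is a bound on the partition function (Lemma 7). It lets the feasibility of the arrival rates take the place of any assumption on triangles.

The second algorithm builds on the process that Martinsson and Steiner [18] used to prove a local form of Shearer's bound [25] for triangle-free graphs. The technical problem is that triangles create positive correlations which destroy their estimate. Johansson's idea, described in [2], is to cancel such correlations using a coloring of each neighborhood, at the cost of a constant factor. We cancel them with many small perturbations and choose the initial weights so that the cost is exactly what the upper bound allows. That upper bound follows from a theorem of Rahman and Virág [20] and the large-girth argument of Linial [15].

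The results are asymptotic in $\Delta$. The queue bounds are independent of $n$ but large, and we have not optimized them.

Section 2 describes the model and Section 3 states the results. Section 4 collects preliminaries. Section 5 analyzes the two algorithms, Section 6 proves the upper bound, and Section 7 concludes.

## 2 Model and Problem Statement

We use the model of [12]. The conflict graph $G=(V,E)$ has $n$ nodes and maximum degree at most $\Delta$. Write $\mathcal N(i)$ for the neighbors of $i$ and $\mathcal N[i]=\mathcal N(i)\cup\{i\}$. Let $\mathcal I(G)\subset\{0,1\}^n$ be the set of independent sets. Time is continuous, and the schedule $\sigma(t)$ must lie in $\mathcal I(G)$. The queues start empty and satisfy
$$Q_i(t)=A_i(0,t)-\int_0^t\sigma_i(s)\mathbf 1_{\{Q_i(s)>0\}}\,ds ,$$
where $A_i(s,t)$ is the work arriving at $i$ during $(s,t]$. The vectors $[A_i(k,k+1)]$, $k\in\mathbb Z_+$, are i.i.d. Their entries lie in $[0,K]$ for a fixed integer $K\ge1$, and their mean is $\boldsymbol\lambda=[\lambda_i]$.

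The capacity region $\Lambda(G)$ is the convex hull of $\mathcal I(G)$. It is closed under decreasing coordinates to any nonnegative value and under restriction to induced subgraphs. It contains $\mathbf 1/(\Delta+1)$, since $G$ is $(\Delta+1)$-colorable. All logarithms are natural unless a base is shown.

**Local Algorithms.** Each node carries a *mark*, consisting of a private random seed, its arrival process and its arrival rate. The seeds are i.i.d. The nodes may also use a common clock and an independent shared seed $\omega_0$. Let $B_r(i)$ be the marked ball of radius $r$ rooted at $i$, up to isomorphism.

An algorithm is *local* if for every $t$ and $\zeta>0$ there is a radius $r$ with the following property. For every graph of maximum degree at most $\Delta$ and every arrival law, there is a measurable function $\psi$ such that
$$\Pr\big(\sigma_i(t)\ne\psi(B_r(i),\omega_0)\big)\le\zeta\qquad\text{for all } i. \tag{1}$$

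This covers algorithms in which neighbors interact in finitely many synchronous rounds per unit time and at the rings of Poisson clocks of bounded rate. Indeed, a chain of $k$ successive rings leading to a given node occurs before time $t$ with probability at most $(Ct)^k/k!$, where $C$ does not depend on $n$. Both algorithms below are of this kind.

**Scheduling Problem.** An algorithm is *scalable at fraction* $\gamma$ if there is a finite $C$ such that
$$\frac1{nt}\sum_i\int_0^t\mathbb E[Q_i(s)]\,ds\le C$$
for all $t>0$, all graphs $G$ of maximum degree at most $\Delta$, and all arrival laws with $\boldsymbol\lambda\in\gamma\Lambda(G)$. Let $\gamma^*(\Delta)$ be the supremum of the fractions at which some local algorithm is scalable. The problem is to find $\gamma^*(\Delta)$.

## 3 Main Results

Fix $\varepsilon\in(0,1)$. The phrase "$\Delta$ is large" means that $\Delta$ exceeds a constant depending only on $\varepsilon$.

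### 3.1 Scheduling Algorithms

**Scheduling Algorithm 1.** As in [12], sensing is perfect and instantaneous. Let
$$\eta=\varepsilon/12,\qquad R=\eta,\qquad m=\lceil\Delta(\Delta+1)/\eta^2\rceil,$$
and let $T$ be an integer depending only on $\Delta$ and $\varepsilon$, chosen in (9). Time is divided into frames of length $F=m(T+1)$. Each frame has $m$ phases of length $T+1$.

At the start of a frame, node $i$ records its queue size $q_i$. It is *backlogged* if $q_i\ge F$, and otherwise it stays silent for the whole frame. In phase $j\in\{0,\dots,m-1\}$, a backlogged node has *level*
$$\ell_i=\big\lfloor(\lfloor\log_2q_i\rfloor+j)/m\big\rfloor$$
and acts as follows.

1. During the first unit of time no data is sent. The node emits a busy tone of duration $1-2^{-\ell_i-1}$, as in the contention scheme of [26], and then listens. If it hears a tone, it sits out the phase.
2. Otherwise it runs CSMA for the remaining time $T$, starting idle. Its backoff times are exponential with rate $R$ and its transmission times are exponential with rate $1$. When a backoff ends, it transmits if no neighbor is transmitting, and backs off again otherwise. All transmissions stop at the end of the phase.

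No node decodes a message or knows its neighbors. All nodes use the same backoff rate.

**Theorem 1** *If $\Delta$ is large, Scheduling Algorithm 1 is scalable at fraction $(1-\varepsilon)\log\Delta/\Delta$.*

**Scheduling Algorithm 2.** Here neighbors can exchange control messages on a separate channel. Let
$$\eta=\varepsilon/20,\qquad\gamma=(2-\varepsilon)\frac{\log\Delta}{\Delta},\qquad F=K^2\Delta^{48},\qquad\delta=\Delta^{-42},\qquad W=\Delta^3 .$$

The main component is a procedure that selects an independent set in a graph $H$. Its input is a vector $\mathbf x$ that is *locally feasible*: every $x_u\ge\Delta^{-2}$, and for every $z$ the restriction of $\mathbf x$ to $\mathcal N[z]$ lies in $\Lambda(H[\mathcal N[z]])$.

Each non-isolated node $z$ takes the maximum-entropy law on $\mathcal I(H[\mathcal N[z]])$ with marginals $\mathbf x$. Let $J$ have this law conditioned on $z\notin J$, and set
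$$g_u=\frac{1-x_z}{x_u}\mathbf 1_{\{u\in J\}}-1,\qquad u\in\mathcal N(z).$$
Since $\Pr(u\in J)=x_u/(1-x_z)$, we have $-1\le g_u\le\Delta^2$ and
$$\mathbb E g_u=0,\qquad \mathbb E g_u^2=\frac{1-x_z-x_u}{x_u},\qquad\mathbb E[g_ug_{u'}]=-1\ \text{ for adjacent }u,u'. \tag{2}$$

The *selection procedure* lasts one frame of length $F$. Node $u$ starts with weight $w_u=e^{x_u}$ and has a Poisson clock of rate $\Delta^{48}/F\le1$. When the clock of a node $z$ with $w_z>0$ rings, let $p=\delta w_z$.

1. With probability $p$, node $z$ is *selected* and all weights in $\mathcal N[z]$ are set to $0$.
2. Otherwise $z$ draws a fresh copy of $g$, and each neighbor $u$ multiplies its weight by
$$M_u=\frac{1+\sqrt{(1+\eta)p}\;g_u}{1-p}.$$
Any weight that now exceeds $W$ is set to $0$, and its node is said to be *capped*.

A zero weight stays zero, so the selected nodes form an independent set.

The algorithm works in frames $k=0,1,\dots$. At the start of frame $k\ge1$, node $i$ computes its empirical arrival rate $\widehat\lambda_i$ over frame $k-1$ and sets
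$$x_i=(1-\eta)\widehat\lambda_i/\gamma+2\Delta^{-2}. \tag{3}$$
It *participates* if the restriction of $\mathbf x$ to $\mathcal N[i]$ lies in $\Lambda(G[\mathcal N[i]])$. On the subgraph induced by the participants, $\mathbf x$ is locally feasible. They run the selection procedure during frame $k$, and the selected nodes transmit throughout frame $k+1$.

**Theorem 2** *If $\Delta$ is large and $\boldsymbol\lambda\in(2-\varepsilon)\frac{\log\Delta}{\Delta}\Lambda(G)$, then under Scheduling Algorithm 2,*
$$\mathbb E[Q_i(t)]\le 2K^4\Delta^{51}\qquad\text{for every node } i\text{ and every } t\ge0 .$$

### 3.2 The Limit of Local Algorithms

Let $\alpha_\Delta$ be the supremum of the densities of factor-of-i.i.d. independent sets in the $\Delta$-regular tree (see Section 4.2).

**Theorem 3** *Let $2\alpha_\Delta<\gamma\le1$. For every local algorithm and every $t$, there are a $\Delta$-regular graph $G$ and Bernoulli arrivals with $\boldsymbol\lambda\in\gamma\Lambda(G)$ such that*
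$$\mathbb E[Q_i(s)]\ge(\gamma/2-\alpha_\Delta)s-2\qquad\text{for all } i\text{ and all } s\le t .$$

Theorem 3 gives $\gamma^*(\Delta)\le2\alpha_\Delta$. Combining this with Theorem 2 and with Theorem 6 below yields the threshold.

**Corollary 4** *As $\Delta\to\infty$,*
$$\gamma^*(\Delta)=(2+o(1))\frac{\log\Delta}{\Delta}.$$

## 4 Preliminaries

### 4.1 CSMA Markov Chain & Local Equilibrium

On a graph $H$, CSMA with backoff rates $R_u$ is a reversible Markov chain on $\mathcal I(H)$. Its stationary law is the *hard-core distribution*
$$\pi(\sigma)=\frac1Z\prod_uR_u^{\sigma_u},$$
where the normalizing constant $Z$ is the partition function. Call $u$ *free* in $\sigma$ if $\sigma$ vanishes on $\mathcal N[u]$, and let $e_u$ be the unit vector at $u$. The following lemma replaces a mixing time bound.

**Lemma 5** *Let $H$ have $N$ nodes and maximum degree at most $\Delta$. Run CSMA with a common rate $R\le1$ from the empty schedule. For each $v$, let $Y_v$ be a function of the schedule on $\mathcal N[v]$ with values in $[0,\bar Y]$. Suppose that under $\pi$ its conditional mean, given the schedule outside $\mathcal N[v]$, is always at least $\theta\in[0,\bar Y]$. Then*
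$$\sum_v\int_0^T\big[\theta-\mathbb E\,Y_v(\sigma(t))\big]_+dt\le C_1\bar YN\sqrt T,\qquad C_1=(\Delta+1)2^{\Delta+1}.$$

*Proof.* Let $\nu=\nu_t$ be the law of $\sigma(t)$, and put
$$d_u(t)=\sum_{\sigma:\,u\text{ free}}|\nu(\sigma+e_u)-R\nu(\sigma)| .$$
The relative entropy $\mathrm{KL}(\nu_t\|\pi)$ starts at $\log Z\le N$. It decreases at rate
$$\sum_u\sum_{\sigma:\,u\text{ free}}(a-b)\log\frac ab,\qquad a=\nu(\sigma+e_u),\quad b=R\nu(\sigma).$$
We have $(a-b)\log(a/b)\ge(a-b)^2/(a+b)$, and for each $u$ the terms $a+b$ sum to at most $1$. By the Cauchy–Schwarz inequality the rate is at least $\sum_ud_u^2$. Hence $\sum_u\int_0^Td_u^2\,dt\le N$, and so
$$\sum_u\int_0^Td_u\,dt\le N\sqrt T. \tag{4}$$

Fix $v$ and $t$. Write each schedule as $\rho+\mathbf 1_S$, where $S\subseteq\mathcal N[v]$ and $\rho$ vanishes on $\mathcal N[v]$. Define the measure $\tilde\nu(\rho+\mathbf 1_S)=R^{|S|}\nu(\rho)$. Given $\rho$, it is proportional to $\pi$, so $Y_v-\theta$ has a nonnegative integral against $\tilde\nu$.

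Add the elements of $S$ one at a time and use $R\le1$. For each fixed $S$ this gives
$$\sum_\rho|\nu(\rho+\mathbf 1_S)-\tilde\nu(\rho+\mathbf 1_S)|\le\sum_{u\in S}d_u .$$
There are at most $2^{\Delta+1}$ sets $S$, and $|Y_v-\theta|\le\bar Y$. Therefore
$$\theta-\mathbb E\,Y_v\le\bar Y\,2^{\Delta+1}\sum_{u\in\mathcal N[v]}d_u .$$
Sum over $v$, integrate, and apply (4). $\square$

### 4.2 Two Known Results

Attach i.i.d. labels to the nodes of the $\Delta$-regular tree. A *factor-of-i.i.d. independent set* is an independent set obtained from the labels by a measurable map that commutes with the automorphisms of the tree. Its *density* is the probability that it contains a given node.

**Theorem 6 (Rahman and Virág [20])** *As $\Delta\to\infty$, $\alpha_\Delta\le(1+o(1))\log\Delta/\Delta$.*

We also use Kingman's inequality [14]. For a random walk started at $0$, with i.i.d. steps of mean $-a<0$ and variance $b$, the expected supremum is at most $b/(2a)$.

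## 5 Throughput Property of the Scheduling Algorithms

### 5.1 Proof of Theorem 1: Random Access

The proof has three parts. We first bound the partition function in terms of the service rates. We then deduce that every neighborhood in conditional equilibrium receives a large weighted amount of service. Finally we turn this into a negative drift.

**A bound on the partition function.** The following inequality holds on any finite graph.

**Lemma 7** *For the hard-core distribution with rates $R_u>0$, let $\mu_u=\mathbb E[\sigma_u]$. Then*
$$\log Z\le\sum_u\sqrt{R_u\mu_u}.$$

*Proof.* We first show that for every vector $\xi$,
$$\mathrm{Var}(\xi\cdot\sigma)\ge\sum_u\xi_u^2\,\mu_u^2/R_u. \tag{5}$$
Let $\phi_u$ be the indicator that $u$ is free, and let $\Gamma_u=\sigma_u-R_u\phi_u$. The product form of $\pi$ gives, for any function $\varphi$,
$$\mathbb E[\Gamma_u\varphi]=R_u\,\mathbb E\big[\phi_u\,(\varphi(\sigma+e_u)-\varphi(\sigma))\big].$$
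Take $\varphi=1$, $\varphi=\sigma_v$ and $\varphi=\Gamma_v$ in turn. We obtain $\mu_u=R_u\mathbb E\phi_u$, $\mathbb E[\Gamma_u\sigma_v]=\mu_u\mathbf 1_{\{u=v\}}$, and
$$\mathbb E[\Gamma_u\Gamma_v]=\mu_u\mathbf 1_{\{u=v\}}+R_uR_v\,\mathbb E[\phi_u\phi_v]\,\mathbf 1_{\{v\in\mathcal N[u]\}} .$$
For $v\in\mathcal N[u]$, the quantity $R_v\mathbb E[\phi_u\phi_v]$ is the probability that $v$ is the only active node of $\mathcal N[u]$. Also, $\mathbb E\phi_u$ is the probability that none is active. So row $u$ of the symmetric nonnegative matrix $[\mathbb E\,\Gamma_u\Gamma_v]$ sums to at most $R_u$.

It follows that $\mathrm{Var}(\beta\cdot\Gamma)\le\sum_u\beta_u^2R_u$ for every $\beta$. Since $\mathrm{Var}(\xi\cdot\sigma-\beta\cdot\Gamma)\ge0$,
$$\mathrm{Var}(\xi\cdot\sigma)\ge2\sum_u\xi_u\beta_u\mu_u-\sum_u\beta_u^2R_u .$$
The choice $\beta_u=\xi_u\mu_u/R_u$ gives (5).

Now regard $\Psi=\sum_u\sqrt{R_u\mu_u}-\log Z$ as a function of $r_u=\log R_u$. Recall that $\partial\log Z/\partial r_u=\mu_u$ and $\partial\mu_u/\partial r_v=\mathrm{Cov}(\sigma_u,\sigma_v)$. With $\xi_u=\sqrt{R_u/\mu_u}$, inequality (5) gives
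$$\xi\cdot\nabla\Psi=\frac12\sum_uR_u+\frac12\mathrm{Var}(\xi\cdot\sigma)-\sum_u\sqrt{R_u\mu_u}\ \ge\ \frac12\sum_u\big(\sqrt{R_u}-\sqrt{\mu_u}\big)^2\ge0 .$$
So $\Psi$ is nonincreasing along the flow $\dot{\mathbf r}=-\xi(\mathbf r)$. We have $1\le\xi_u\le\sqrt Z$, and $Z$ decreases along the flow. The flow therefore exists for all time and drives every $R_u$ to $0$, so that $\Psi\to0$. Hence $\Psi\ge0$ at the starting point. $\square$

**Service in a neighborhood.** Put $\gamma=(1-\varepsilon)\log\Delta/\Delta$ and let $\boldsymbol\lambda\in\gamma\Lambda(G)$. For the analysis only, define
$$\mathbf x=(1-\eta)\frac{\boldsymbol\lambda}{\gamma}+\frac{\eta}{\Delta+1}\mathbf 1\in\Lambda(G),\qquad\kappa=\frac{\Delta+1}{\eta},$$
so that $1\le1/x_i\le\kappa$. Define also
$$Y_v(\sigma)=\eta\Delta\frac{\sigma_v}{x_v}+\sum_{u\in\mathcal N(v)}\frac{\sigma_u}{x_u},\qquad\theta=\frac{\log(e\eta^2\Delta)}{(1+\eta)^2}.$$
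For large $\Delta$, both $Y_v$ and $\theta$ lie in $[0,\bar Y]$, where $\bar Y=2\Delta\kappa$.

**Lemma 8** *Consider the hard-core distribution with common rate $R=\eta$ on an induced subgraph of $G$ containing $v$. Given any schedule outside $\mathcal N[v]$, the conditional mean of $Y_v$ is at least $\theta$.*

*Proof.* Let $U$ be the set of neighbors of $v$ in the subgraph that are not blocked from outside $\mathcal N[v]$. Let $Z$ and $\mu_u$ refer to the hard-core distribution on $G[U]$.

Every independent set $S\subseteq U$ gives $Z\ge(1+R)^{|S|}$. Averaging the logarithm over a random $S$ with marginals $\mathbf x$ yields
$$\log Z\ge\log(1+R)\sum_{u\in U}x_u .$$
By Lemma 7 and the Cauchy–Schwarz inequality,
$$(\log Z)^2\le R\sum_{u\in U}x_u\cdot\sum_{u\in U}\frac{\mu_u}{x_u}.$$
Since $\log(1+R)\ge R/(1+R)$, these two bounds imply
$$\sum_{u\in U}\frac{\mu_u}{x_u}\ge\frac{\log Z}{1+R}. \tag{6}$$

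Conditionally, $v$ is active with probability $R/(R+Z)$, and $u\in U$ is active with probability $\mu_uZ/(R+Z)$. Use $R+Z\le(1+R)Z$, $x_v\le1$ and (6). The conditional mean of $Y_v$ is then at least
$$\frac1{(1+R)^2}\Big(\frac{\eta\Delta R}{Z}+\log Z\Big).$$
The bracket is smallest at $Z=\eta\Delta R$, where it equals $\log(e\eta^2\Delta)$. $\square$

The arrivals weigh less than this. Since $\lambda_u/x_u\le\gamma/(1-\eta)$,
$$Y_v(\boldsymbol\lambda)\le\frac{(1+\eta)\Delta\gamma}{1-\eta}\le(1-\eta)^2\theta-1 \tag{7}$$
for large $\Delta$. The last step uses $\big(\frac{1-\eta}{1+\eta}\big)^3\ge1-6\eta=1-\varepsilon/2$.

**The effect of the levels.** Lemma 5 controls an unweighted sum over nodes, whereas the drift weights each node by its queue. The levels bridge this gap, by a shifting argument like that of [9].

Condition on the queue sizes $\mathbf q$ at the start of a frame, and put $y_i=q_i/x_i$. Let $H_j$ be the set of nodes that run CSMA in phase $j$. A backlogged node sits out exactly when a backlogged neighbor has a higher level. Hence adjacent nodes of $H_j$ have equal levels, and the different levels evolve as separate CSMA chains.

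Within one level, the values $y_v$ differ by a factor of at most $2^m\kappa$. Apply Lemmas 5 and 8 to each level. With the integral taken over the CSMA part of phase $j$,
$$\sum_{v\in H_j}y_v\,\mathbb E\int Y_v(\sigma(t))\,dt\ \ge\ \big(\theta T-2^m\kappa C_1\bar Y\sqrt T\big)\sum_{v\in H_j}y_v. \tag{8}$$
We choose $T$ so that
$$\theta T-2^m\kappa C_1\bar Y\sqrt T\ge(1-\eta)\theta(T+1). \tag{9}$$

Next we bound the loss from sitting out. Let $u$ and $v$ be backlogged neighbors with $\lfloor\log_2q_u\rfloor-\lfloor\log_2q_v\rfloor=d\ge1$. Then $\ell_u>\ell_v$ in at most $d$ phases, and $d\,q_v\le d\,2^{1-d}q_u\le q_u$. The total of $y_v$ over all pairs $(v,j)$ in which a backlogged $v$ sits out is therefore at most
$$\kappa\sum_v\sum_{u\in\mathcal N(v)}q_u\le\kappa\Delta\sum_uy_u\le\eta m\sum_uy_u .$$
A node that is not backlogged has $y_v\le\kappa F$. Thus
$$\sum_j\sum_{v\in H_j}y_v\ge(1-\eta)m\sum_vy_v-m\kappa Fn .$$
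Below, $C$ denotes constants depending only on $\Delta$, $\varepsilon$ and $K$. Summing (8) over the phases and using $Y_v\ge0$ gives
$$\sum_vy_v\,\mathbb E\int_{\text{frame}}Y_v(\sigma(t))\,dt\ \ge\ (1-\eta)^2\theta F\sum_vy_v-Cn. \tag{10}$$

**Wrapping up: negative drift.** Define the nonnegative function
$$L=\frac{\eta\Delta}2\sum_vy_v^2+\sum_{\{u,v\}\in E}y_uy_v .$$
Only backlogged nodes transmit, and their queues cannot run out before the frame ends. So $y_i$ changes over the frame by $(a_i-\int\sigma_i\,dt)/x_i$, where $a_i$ is the arriving work and has mean $\lambda_iF$.

These changes are bounded, so the second-order term in the change of $L$ is at most $Cn$. By (7) and (10), the expected change of $L$ is at most
$$\sum_vy_v\Big(F\,Y_v(\boldsymbol\lambda)-\mathbb E\int_{\text{frame}}Y_v\,dt\Big)+Cn\ \le\ -F\sum_vy_v+Cn .$$
Initially $L=0$, and $y_v\ge q_v$. Summing over the first $k$ frames gives
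$$\sum_{l<k}\sum_v\mathbb E[Q_v(lF)]\le Cnk .$$
A queue grows by at most $KF$ within a frame. This proves Theorem 1. $\square$

### 5.2 Proof of Theorem 2: Reaching the Threshold

The theorem follows from a guarantee for each node in the selection procedure.

**Lemma 9** *Let $\Delta$ be large, let $H$ have maximum degree at most $\Delta$, and let $\mathbf x$ be locally feasible. Then every node $u$ is selected with probability at least*
$$(1-3\eta)\,\frac{2x_u\log\Delta}{\Delta}.$$

We prove Lemma 9 in Section 5.2.1.

**Service rate exceeds arrival rate.** Fix a frame $k\ge1$ and a node $i$. Call a node $u$ *accurate* if $|\widehat\lambda_u-\lambda_u|\le\gamma\Delta^{-2}$. By Chebyshev's inequality, $\mathcal N[i]$ contains an inaccurate node with probability at most $(\Delta+1)K^2\Delta^4/(F\gamma^2)\le\eta$.

For an accurate node and large $\Delta$, definition (3) gives
$$(1-\eta)\frac{\lambda_u}\gamma+\Delta^{-2}\le x_u\le(1-\eta)\frac{\lambda_u}\gamma+\frac\eta{\Delta+1}.$$
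The vector of upper bounds lies in $\Lambda(G)$. So $i$ participates whenever all of $\mathcal N[i]$ is accurate. Apply Lemma 9 conditionally on $\mathbf x$. Node $i$ is selected with probability at least
$$(1-\eta)(1-3\eta)\frac{2\log\Delta}\Delta\Big((1-\eta)\frac{\lambda_i}\gamma+\Delta^{-2}\Big)\ge\lambda_i+\Delta^{-3}. \tag{11}$$
Here we used $(1-5\eta)\cdot2/(2-\varepsilon)\ge(1-\varepsilon/4)(1+\varepsilon/2)\ge1$.

**Wrapping up: bounded queues.** Let $a_k$ be the work arriving at $i$ in frame $k$. Let $s_k$ indicate that $i$ transmits in that frame, and put $\Xi_k=a_k-Fs_k$. Then
$$Q_i((k+1)F)\le\max\{Q_i(kF)+\Xi_k,\ KF\}.$$
By induction, for $k\ge2$,
$$Q_i(kF)\le2KF+\max_{2\le j\le k}\sum_{l=j}^{k-1}\Xi_l .$$

For $l\ge2$, the variable $\Xi_l$ depends only on the arrivals in frames $l$ and $l-2$ and on the random choices made in frame $l-1$. So the variables in each residue class of $l$ modulo $3$ are i.i.d. Their mean is at most $-F\Delta^{-3}$ by (11), and their variance is at most $K^2F^2$. Apply Kingman's inequality to the three classes, read backward from $k-1$. For every $t$,
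$$\mathbb E[Q_i(t)]\le3KF+\tfrac32K^2F\Delta^3\le2K^4\Delta^{51}.$$
This proves Theorem 2. $\square$

#### 5.2.1 Proof of Lemma 9

Rescale time so that the clocks have rate $1/\delta$ and the procedure lasts $\tau=\Delta^6$. A node $z$ is then selected at rate $w_z$. We construct a potential for $u$ that is almost a submartingale.

**An auxiliary function.** Let $b_1=2/\eta$ and $b_2=10b_1e^{4/\eta}$. For $X>0$ define
$$h(X)=\tfrac14\log(1+X/b_1)+\big(\tfrac34-2\eta\big)\log(1+X/b_2),\qquad f(X)=h(X)/X .$$
Write $D=X\frac d{dX}$. From
$$\frac{\log(1+X/b)}X=\int_0^1\frac{ds}{b+sX}$$
we see that $f$ is decreasing and convex, that $f\le\eta/2$, and that $D^jf$ is bounded by an absolute constant for $j\le3$. Direct differentiation gives $0\le Dh\le1-2\eta$ and $D^2h\ge0$.

We claim that
$$\Theta:=(1+\eta)Dh+\big[(1+2\eta)Dh-\eta h\big]_+\ \le\ 1-\eta\ \le\ 1-2f. \tag{12}$$
If $X\le b_2/10$, then $Dh\le\frac14+\frac3{40}$, so $\Theta\le0.65+\eta\le1-\eta$. If $X>b_2/10$, then $\eta h\ge1$ and the bracket vanishes. In that case $\Theta\le(1+\eta)(1-2\eta)\le1-\eta$.

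**The potential.** Fix $u$. For $z\in\mathcal N(u)$, let $v_z$ be the value of $\mathbb Eg_u^2$ for the vector drawn by $z$. By (2),
$$c_z:=1+\frac{v_z}2=\frac{1+x_u-x_z}{2x_u}\ge1 .$$
While $w_u>0$, put
$$S=1+\sum_{z\in\mathcal N(u)}c_zw_z,\qquad X=S/w_u,\qquad\Phi=f(X).$$
Set $\Phi=1$ once $u$ is selected or capped. Set $\Phi=0$ once $w_u$ has been zeroed by the selection of a neighbor.

Capping $u$ raises $\Phi$, and so does capping a neighbor of $u$. We may therefore ignore capping when bounding the increments of $\Phi$ from below. Suppose $w_u>0$ and the clock of $z$ rings. Let $p=\delta w_z$, and use primes for the values after the step. Since $(1-p)\mathbb EM_{z'}=1$, the step preserves the mean weight of every node $z'$ other than $z$. There are three cases.

*Case 1: $z\notin\mathcal N[u]$.* Then $w_u$ is unchanged and $\mathbb ES'=S$. Convexity gives $\mathbb E\Phi'\ge\Phi$.

*Case 2: $z=u$.* With probability $p$ we get $\Phi'=1$. Otherwise $S'$ has conditional mean at most $S/(1-p)$. Since $f$ is convex and decreasing and $h$ is increasing,
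$$\mathbb E\Phi'\ge p+(1-p)f\Big(\frac X{1-p}\Big)\ge p+(1-p)^2f\ge\Phi+p(1-2f). \tag{13}$$

*Case 3: $z\in\mathcal N(u)$.* With probability $p$ we get $\Phi'=0$. Otherwise $w_u'=w_uM_u$ and
$$S'=S+\sum_{z'}c_{z'}w_{z'}(M_{z'}-1),$$
where $z'$ ranges over the common neighbors of $u$ and $z$. Let $S_z=\sum_{z'}c_{z'}w_{z'}\le S$. The tangent line to $f$ at $X/M_u$ gives
$$\Phi'\ge f(X/M_u)+(Df)(X/M_u)\,\frac{S'-S}S .$$

We expand in powers of $\sqrt p$. Because $p\le\Delta^{-39}$ and $|g|\le\Delta^2$, the following hold up to errors $O(p^{3/2}\Delta^6)$, with absolute constants:
$$\mathbb E\log M_u=p-\tfrac12(1+\eta)pv_z,\qquad\mathbb E\log^2M_u=(1+\eta)pv_z,$$
$$\mathbb E[M_{z'}-1]=p,\qquad\mathbb E[(M_{z'}-1)\log M_u]=-(1+\eta)p .$$
The last identity uses (2) and the adjacency of $u$ and $z'$. Apply Taylor's formula in the variable $\log X$ and multiply by $1-p$. This gives
$$\mathbb E\Phi'-\Phi\ge p\Big[-(f+Df)+\frac{(1+\eta)v_z}2(Df+D^2f)+\frac{S_z}S\big(Df+(1+\eta)D^2f\big)\Big]-O(p^{3/2}\Delta^6).$$
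In terms of $h$,
$$f+Df=\frac{Dh}X,\qquad Df+D^2f=\frac{D^2h-Dh}X\ge-\frac{Dh}X,\qquad-Df=\frac{h-Dh}X .$$
Consequently $Df+(1+\eta)D^2f\ge\big(\eta h-(1+2\eta)Dh\big)/X$. Since $S_z/S\le1\le c_z$,
$$\mathbb E\Phi'-\Phi\ge-\frac{p\,c_z\Theta}X-O(p^{3/2}\Delta^6). \tag{14}$$

**The potential almost increases.** Multiply (13) and (14) by the clock rate $1/\delta$ and sum over $z$. Use $\sum_zc_zw_z\le S=w_uX$ and $w_z\le W$. By (12), the drift of $\Phi$ is at least
$$w_u(1-2f-\Theta)-O\big(\Delta^7W^{3/2}\delta^{1/2}\big)\ge-O(\Delta^{-9.5}).$$
Hence, for large $\Delta$ and all $s\le\tau$,
$$\mathbb E\Phi(s)\ge\Phi(0)-\Delta^{-3}. \tag{15}$$

The inequality $e^{-d}(1+d)\le1$, applied with $d=x_u-x_z$, bounds the initial ratio:
$$X(0)=e^{-x_u}+\sum_{z\in\mathcal N(u)}e^{x_z-x_u}\,\frac{1+x_u-x_z}{2x_u}\le\frac{\Delta+2}{2x_u}.$$
This is the reason for the initial weights $e^{x_u}$, and it is where the constant $2$ arises. It follows that
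$$\Phi(0)\ge(1-2\eta)\frac{2x_u}{\Delta+2}\log\frac\Delta{2b_2}. \tag{16}$$

**From potential to selection.** Up to and including the jump that takes it above $W$, the weight $w_u$ is a nonnegative supermartingale starting at most at $e$. So $u$ is capped with probability at most $e/W$.

Next,
$$\int_0^\tau\mathbb E[w_u(s)]\,ds=\Pr(u\text{ is selected})\le1,$$
so $\mathbb E[w_u(s)]\le1/\tau$ for some $s\le\tau$. While $w_u>0$ we have $X\ge1/w_u$, and hence
$$f(X)\le w_u\log(1+1/w_u)\le\sqrt{w_u}.$$
At this time $s$,
$$\mathbb E\Phi(s)\le\Pr(u\text{ is selected})+e/W+\tau^{-1/2}.$$
Together with (15), this gives
$$\Pr(u\text{ is selected})\ge\Phi(0)-5\Delta^{-3}\ge\Phi(0)-5x_u/\Delta .$$
The constant $b_2$ depends only on $\eta$, so (16) completes the proof for large $\Delta$. $\square$

## 6 Throughput Limit of Local Algorithms

This section proves Theorem 3. The idea is that a local algorithm cannot tell a bipartite graph of large girth from a tree.

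Let $G_1,G_2,\dots$ be $\Delta$-regular bipartite graphs whose girth tends to infinity. For example, take the bipartite double covers of the graphs of Erdős and Sachs [8]. At each positive integer time, let each node independently receive one unit of work with probability $\gamma/2$. The vector $\frac12\mathbf 1$ is the average of the two sides of the bipartition, so $\boldsymbol\lambda\in\gamma\Lambda(G_k)$. The marks of the nodes are i.i.d.

**Service at a fixed time.** Fix $s$ and $\zeta>0$, and let $r$ be the radius given by (1) for time $s$. Take $k$ so large that $G_k$ has girth above $2r+3$, and let $\psi$ be the corresponding function. Put i.i.d. marks on the $\Delta$-regular tree and define $\chi_i=\psi(B_r(i),\omega_0)$ there.

For an edge $\{i,j\}$, the pair of marked balls has the same law in the tree as in $G_k$. In $G_k$, neighbors never transmit together. Hence $\Pr(\chi_i=\chi_j=1)\le2\zeta$.

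Keep the nodes with $\chi_i=1$ whose neighbors all have $\chi_j=0$. For each value of $\omega_0$, they form a factor-of-i.i.d. independent set, whose density is at most $\alpha_\Delta$. So $\Pr(\chi_i=1)\le\alpha_\Delta+2\Delta\zeta$. Back in $G_k$,
$$\Pr(\sigma_i(s)=1)\le\alpha_\Delta+(2\Delta+1)\zeta\qquad\text{for all } i .$$

**Wrapping up: linear growth.** Since $\zeta$ was arbitrary, for every $s$ we have
$$\max_i\big[\Pr(\sigma_i(s)=1)-\alpha_\Delta\big]_+\to0\qquad\text{as } k\to\infty .$$
By dominated convergence, the integral of this quantity over $[0,t]$ is at most $1$ for large $k$. For such $k$, every node $i$ and every $s\le t$,
$$\mathbb E[Q_i(s)]\ge\frac\gamma2\lfloor s\rfloor-\int_0^s\Pr(\sigma_i(s')=1)\,ds'\ge\Big(\frac\gamma2-\alpha_\Delta\Big)s-2 .$$
This proves Theorem 3. $\square$

## 7 Conclusion

On conflict graphs of maximum degree $\Delta$, a local algorithm can keep its queues bounded independently of the network size on a fraction $(2+o(1))\log\Delta/\Delta$ of the capacity region, and on no larger fraction. CSMA with one fixed backoff rate and a busy-tone contest attains half of this threshold without relying on fast mixing.

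We have not determined whether a comparably simple CSMA rule attains the constant $2$, nor the value of $\gamma^*(\Delta)$ for small $\Delta$. Theorem 3 rules out bounds independent of $n$, but it does not exclude bounds that grow slowly with $n$.
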